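\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mix}{\Omega_{\mathrm{mix}}}
\newcommand{\pa}{\partial_\alpha}
\newcommand{\tth}{\tilde\theta}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Mixing solutions with viscosity jump]{A Short Construction of Mixing Solutions for the Saffman--Taylor Instability with Viscosity Jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Luna-Velasco and Mengual on the existence of mixing solutions for fully unstable $H^5$ Muskat interfaces with different viscosities. We place Otto's profile along the interface and correct it twice by explicit formulas. The first correction stores the error in mass conservation in the phase itself. This removes the second-order compatibility condition on the interface, and an energy estimate replaces the analysis of the Birkhoff--Rott operators. A single construction gives the whole range of opening rates.
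\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}

When a heavy fluid rests on a lighter one in a porous medium, their interface breaks into fingers \cite{ST58}. The Muskat problem, which assumes a sharp interface, is then ill-posed. Convex integration provides weak solutions in which the interface is replaced by a growing region where the fluids mix.

Luna-Velasco and Mengual \cite{LM26} recently constructed such solutions for curved interfaces and different viscosities. The purpose of this paper is to prove their theorem by a simpler argument.

\subsection{The incompressible porous media equation}
Let the phase $\theta$ be $+1$ in the heavy fluid and $-1$ in the light one. In normalized variables, the phase, the velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{IPM}\tag{IPM}
\partial_t\theta+\nabla\cdot(\theta u)=0,\qquad
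\nabla\cdot u=0,\qquad
(1+A\theta)u=-\nabla p-\theta e_2,\qquad
|\theta|=1
\end{equation}
in $\R^2$. Here $e_2=(0,1)$, and $A\in(-1,1)$ is the Atwood number of the viscosities. The third equation is Darcy's law.

\subsection{Muskat initial data}
Let $z^\circ:\R\to\R^2$ satisfy $z^\circ-(\alpha,0)\in H^5$ and the chord--arc condition $|z^\circ(\alpha)-z^\circ(\alpha')|\ge c_0|\alpha-\alpha'|$ for some $c_0>0$. Its unit normal $\nu=\pa z^{\circ\perp}/|\pa z^\circ|$ points to the left. The initial phase $\theta^\circ$ is $+1$ on the left of the curve and $-1$ on the right. The initial velocity is the field $u^\circ\in L^2(\R^2;\R^2)$ determined by
\begin{equation}\label{eq:u0}
\nabla\cdot u^\circ=0,\qquad
\curl\bigl((1+A\theta^\circ)u^\circ+\theta^\circ e_2\bigr)=0.
\end{equation}
Let $U$ be the mean of its two traces on $z^\circ$, and let $V=U\cdot\nu$ be the normal velocity. The \emph{Saffman--Taylor function} is
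\begin{equation}\label{eq:sigma}
\sigma^\circ=-2(AU+e_2)\cdot\pa z^{\circ\perp}=-2|\pa z^\circ|\,\gamma,
\qquad\text{where}\quad \gamma:=AV+\nu\cdot e_2 .
\end{equation}
In Section~\ref{sec:initial} we show that $u^\circ$ is well defined, that $V\in H^3$, and that these definitions agree with those of contour dynamics. The interface is \emph{fully unstable} if $\sup\sigma^\circ<0$, that is, if $\inf\gamma>0$.

\subsection{Background}
The Muskat problem is locally well-posed in Sobolev spaces in the stable regime \cite{CCG11} and ill-posed in the unstable one \cite{SCH04}. For the flat unstable interface, Otto \cite{Otto99} derived a macroscopic rarefaction profile. Convex integration was first applied to porous media in \cite{CFG11}. Sz\'ekelyhidi \cite{Sze12}, for $A=0$, and Mengual \cite{Men22}, for $|A|<1$, proved an $h$-principle and used it to realize Otto's profile by mixing solutions.

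For curved interfaces and $A=0$, Castro, C\'ordoba and Faraco \cite{CCF21} placed a continuous profile around a curve that solves a nonlocal evolution equation. F\"orster and Sz\'ekelyhidi \cite{FS18} observed that, with a piecewise constant profile, it is enough to choose the initial velocity and acceleration of that curve. Their method was extended to variable opening rates in \cite{NS21} and to partially unstable data in \cite{CFM22}. For analytic interfaces, Otto's macroscopic equation is solved in \cite{CFG23}.

For curved interfaces and $A\ne0$, the only proof we know is that of \cite{LM26}. It follows the strategy of \cite{FS18}. It inverts a boundary integral operator, expands in time the Birkhoff--Rott operators of curves that merge at $t=0$, and estimates their primitives. A further construction with several layers gives the larger opening rates.

\subsection{Main result}

\begin{theorem}\label{thm:main}
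Let $A\in(-1,1)$, and let $z^\circ$ be a chord--arc curve with $z^\circ-(\alpha,0)\in H^5(\R;\R^2)$ and $\sup\sigma^\circ<0$. Then, for some $T>0$, the system \eqref{IPM} has infinitely many mixing solutions on $[0,T]\times\R^2$ with initial phase $\theta^\circ$.

More precisely, fix any $\bar c\in(0,1)$ and any central curve $z=z(t,\alpha)$ such that
\begin{equation}\label{eq:central}
z-(\alpha,0)\in C^2([0,1];H^3),\qquad z(0)=z^\circ,\qquad \partial_tz(0)\cdot\nu=V,
\end{equation}
for instance $z=z^\circ+tV\nu$. If $T$ is small enough, the mixing zone can be taken to be the strip between
\begin{equation}\label{eq:zpm}
z_\pm=z\pm\frac{tc}{1\mp A}\,\nu,
\qquad\text{where}\quad
c=-\bar c\,\frac{\sigma^\circ}{|\pa z^\circ|}=2\bar c\gamma .
\end{equation}
\end{theorem}

The first assertion is \cite[Theorem~1.1]{LM26}. The geometry \eqref{eq:zpm} and the range $0<\bar c<1$ also come from that paper, where $\partial_t^2z(0)$ has to solve an integral equation. The central curves found there satisfy \eqref{eq:central}, so the same mixing zones are recovered.

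Like \cite{LM26}, we rely on the $h$-principle of \cite{Men22}. Apart from it, we use only textbook facts about Sobolev spaces and the Newtonian potential.

\subsection{Organization of the paper}
\begin{description}
\item[Section~\ref{sec:hp}] Reduces the theorem to finding a subsolution.
\item[Section~\ref{sec:sketch}] Recalls Otto's profile and explains the two corrections.
\item[Section~\ref{sec:sub}] Constructs the subsolution.
\item[Section~\ref{sec:proof}] Checks the hull condition and concludes.
\item[Section~\ref{sec:darcy}] Proves the velocity estimates used in Section~\ref{sec:sub}.
\end{description}

\subsection{Notation}
\begin{itemize}
\item We write $v^\perp=(-v_2,v_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl v=\nabla^\perp\cdot v$.
\item The strip $\R\times(-\delta,\delta)$, with variables $(\alpha,y)$, is denoted by $S_\delta$, and $L^p_yH^k_\alpha(S_\delta)$ means $L^p((-\delta,\delta);H^k(\R))$. H\"older norms include the supremum norm.
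\item Constants, including those implicit in $O(\cdot)$ and in two-sided bounds $\simeq$, may depend on $A$, $z^\circ$, $z$ and $\bar c$, but not on time or position. The time $T\le\frac12$ is decreased finitely many times.
\end{itemize}

\section{H-principle and mixing solutions}\label{sec:hp}

Replacing $\theta u$ by a new unknown $m$ and eliminating the pressure leads to the linear system
\begin{equation}\label{mIPM}\tag{mIPM}
\partial_t\theta+\nabla\cdot m=0,\qquad
\nabla\cdot u=0,\qquad
\curl(u+Am+\theta e_2)=0 .
\end{equation}
The constraints $|\theta|=1$ and $m=\theta u$ are relaxed to the open set $\mathcal O$ of triples with $|\theta|<1$ and
\[
\bigl|2(1-A\theta)(m-\theta u)+(1-\theta^2)(Au+e_2)\bigr|<(1-\theta^2)|Au+e_2| .
\]
Define the vector $q$ by
\[
m-\theta u=-F(\theta)\,q,\qquad F(\theta):=\frac{1-\theta^2}{1-A\theta}.
\]
The inequality becomes $|Au+e_2-2q|<|Au+e_2|$. We use it in the form
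\begin{equation}\label{eq:hull}
|q|^2<q\cdot(Au+e_2).
\end{equation}

In what follows, $\Mix$ is a nonempty relatively open subset of $(0,T]\times\R^2$ with time slices $\Mix(t)$.

\begin{definition}[Strict subsolution]
A \emph{strict subsolution} with mixing zone $\Mix$ is a distributional solution $(\bar\theta,\bar u,\bar m)\in C([0,T];L^\infty_{w^*}(\R^2;\R^5))$ of \eqref{mIPM} with two properties. In $\Mix$ it is continuous and takes values in $\mathcal O$. For every $t$, it satisfies $|\bar\theta|=1$ and $\bar m=\bar\theta\bar u$ almost everywhere outside $\Mix(t)$.
\end{definition}

\begin{definition}[Mixing solution]
A weak solution $(\theta,u)\in C([0,T];L^\infty_{w^*})$ of \eqref{IPM} is a \emph{mixing solution} with mixing zone $\Mix$ if, for each $t\in(0,T]$, the slice $\Mix(t)$ is the largest open set all of whose nonempty bounded open subsets $B$ satisfy
\begin{equation}\label{eq:mixing}
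\int_B(1-\theta(t,x))\,dx\int_B(1+\theta(t,x))\,dx>0 .
\end{equation}
\end{definition}

\begin{theorem}[$h$-principle, {\cite[Theorem~2.1]{Men22}}]\label{thm:hp}
Let $|A|<1$, and let $(\bar\theta,\bar u,\bar m)$ be a strict subsolution with mixing zone $\Mix$. Then \eqref{IPM} has infinitely many weak solutions $(\theta,u)$, with $(\theta,u,\theta u)\in C([0,T];L^\infty_{w^*})$ and $\theta(0)=\bar\theta(0)$, such that the following holds for every $t\in(0,T]$. Outside $\Mix(t)$ one has $(\theta,u)=(\bar\theta,\bar u)$, and \eqref{eq:mixing} holds for every nonempty bounded open set $B\subset\Mix(t)$.
\end{theorem}

\section{Sketch of the proof}\label{sec:sketch}

\subsection{The flat interface}
A computation gives
\[
F'(\pm1)=\mp\frac{2}{1\mp A},\qquad F''(\theta)=-\frac{2(1-A^2)}{(1-A\theta)^3}<0 .
\]
Hence $-F'/2$ is a smooth increasing diffeomorphism of $[-1,1]$ onto $I=[-\frac1{1+A},\frac1{1-A}]$. Let $\Theta$ be its inverse, extended by $-1$ to the left of $I$ and by $+1$ to the right. This Lipschitz function is Otto's profile \cite{Otto99}. It satisfies
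\begin{equation}\label{eq:profile}
F'(\Theta(\xi))=-2\xi,\qquad
1-\Theta(\xi)^2\simeq 1-|\xi|+A\xi
\qquad\text{for }\xi\in I .
\end{equation}
The second relation holds because both sides are comparable to the distance from $\xi$ to $\partial I$.

For the flat interface we have $c=2\bar c$, and
\[
\bar\theta=\Theta\Bigl(\frac{x_2}{ct}\Bigr),\qquad \bar u=0,\qquad \bar m=-\frac c2F(\bar\theta)e_2
\]
solves \eqref{mIPM}. Here $q=\bar ce_2$, so \eqref{eq:hull} says exactly that $0<\bar c<1$. This is the subsolution of \cite{Sze12,Men22}.

\subsection{Fully unstable interfaces}
We put the same phase, and the same relative flux $m-\theta u$, along each normal direction. We then solve Darcy's law exactly. This is an elliptic problem whose coefficient varies rapidly across the strip but not along it. As in the theory of laminates \cite{CKV86,LN03}, tangential differentiation gives estimates that do not depend on the width of the strip. They show that the normal velocity in the strip is $V+O(t^{1/6})$. Two errors remain to be removed.

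First, mass conservation fails by $O(t^{-5/6})$. If the phase were kept fixed, as in \cite{FS18,LM26}, the excess mass would have to be carried along a channel of width $O(t)$. This is what forces a condition on the acceleration of the central curve. We leave the excess where it is created: since $t^{-5/6}$ is integrable, it changes the phase by only $O(t^{1/6})$. The strip expands, so the change stays inside the strip and vanishes on its boundary. (Cancelling an error by its primitive in time is a familiar device in convex integration; see for example \cite{CL21}.)

Second, the change of phase produces an error of size $O(t^{1/6})$ in Darcy's law. This error is supported in a strip of width $O(t)$, so its stream function is $o(t)$. We can therefore multiply the stream function by factors that vary on the scale $t$ and still have small gradients. This lets us share the error between $u$ and $m$ while keeping $m=\pm u$ in the pure phases. Only perpendicular gradients are added, so no further error arises.

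Both corrections change $m-\theta u$ by a small multiple of $1-\theta^2$, and the strict inequality \eqref{eq:hull} survives.

\section{The subsolution}\label{sec:sub}

\subsection{The mixing zone}
We work in tubular coordinates.

\begin{lemma}\label{lem:chart}
Let $N\in C^1(\R;\R^2)$ be bounded, with bounded derivative and $\inf N\cdot\nu>0$. There is $\delta>0$ such that, whenever $\|\zeta-z^\circ\|_{C^1}\le\delta$, the map
\[
X(\alpha,y)=\zeta(\alpha)+yN(\alpha)
\]
is a bi-Lipschitz $C^1$ diffeomorphism of $S_{3\delta}$ onto an open set, with Jacobian $J=\pa X^\perp\cdot N\simeq1$. The constants do not depend on $\zeta$.
\end{lemma}

\begin{proof}
With $h=\alpha-\alpha'$ and $l=y-y'$,
\[
X(\alpha,y)-X(\alpha',y')=\bigl[z^\circ(\alpha)-z^\circ(\alpha')+lN(\alpha)\bigr]+O(\delta|h|).
\]
The determinant of $(\pa z^\circ,N)$ equals $|\pa z^\circ|\,N\cdot\nu$ and is bounded below. By Taylor's formula, there is $h_0>0$ such that the bracket has length at least $(|h|+|l|)/C$ for $|h|\le h_0$. For $|h|\ge h_0$ the chord--arc condition gives the same bound, once $\delta$ is small compared with $h_0$. For small $\delta$ the remainder is absorbed, and $J=|\pa z^\circ|\,N\cdot\nu+O(\delta)\simeq1$. The inverse function theorem completes the proof.
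\end{proof}

In particular, $|y|$ is comparable to the distance to the curve $\zeta$, the side $y>0$ is its left side, and the complement of $X(S_{2\delta})$ is at a distance at least $\delta/C$ from $X(S_\delta)$.

Since $V\in H^3$ and $\inf\gamma>0$, we have $c\nu-2\bar ce_2\in H^3$ and $\inf c>0$. For small $T$ the lemma therefore applies to
\begin{equation}\label{eq:X}
X(t,\alpha,y)=z(t,\alpha)+yN(\alpha),\qquad N:=c\nu,\qquad 0\le t\le T .
\end{equation}
The strip between the curves \eqref{eq:zpm} is the set where $y/t$ lies in the interior of $I$, that is,
\[
\Mix(t)=\{X(t,\alpha,y):\ t_*(y)<t\},\qquad t_*(y):=|y|-Ay .
\]
Thus $t_*(y)$ is the time at which the point with coordinates $(\alpha,y)$ enters the mixing zone. We take $T$ so small that $|y|<\delta$ in $\Mix$. Since $X$ is bi-Lipschitz, every disc $B_\rho$ of radius $\rho$ satisfies
\begin{equation}\label{eq:thin}
|\Mix(t)\cap B_\rho|\le Ct\rho .
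\end{equation}

We use the same letter for a function of $(t,x)$ and for its expression in $(t,\alpha,y)$. Vector fields keep their Cartesian components. The operators $\partial_t$ and $\nabla$ refer to $(t,x)$, while $D_t=\partial_t+\partial_tz\cdot\nabla$ is the time derivative at fixed $(\alpha,y)$. Also $\partial_y=N\cdot\nabla$. We have
\begin{equation}\label{eq:calculus}
\nabla y=\frac{\pa X^\perp}{J},\qquad
J\,\nabla\cdot(\varphi N)=\partial_y(J\varphi),\qquad
J\bigl(\partial_t\varphi+\nabla\cdot(\varphi\,\partial_tz)\bigr)=D_t(J\varphi).
\end{equation}
The last two identities hold in the weak sense for bounded $\varphi$, as one sees by testing and changing variables.

\subsection{An approximate subsolution}
For $t>0$, define
\[
\tth=\Theta(y/t),\qquad j=-\tfrac12F(\tth)N .
\]
Away from the mixing zone, this means $\tth=+1$ on the left, $\tth=-1$ on the right, and $j=0$. Both fields are locally Lipschitz on $(0,T]\times\R^2$. At $t=0$ we put $\tth=\theta^\circ$ and $j=0$. Set $\tilde m=\tth\tilde u+j$, where $\tilde u$ is defined by
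\begin{equation}\label{eq:utilde}
\nabla\cdot\tilde u=0,\qquad
\curl\bigl((1+A\tth)\tilde u+Aj+\tth e_2\bigr)=0 .
\end{equation}
These are the last two equations of \eqref{mIPM} for the triple $(\tth,\tilde u,\tilde m)$.

\begin{proposition}\label{prop:velocity}
If $T$ is small, \eqref{eq:utilde} has a unique solution $\tilde u(t)\in L^2$ for each $t\in[0,T]$, with the following properties.
\begin{enumerate}
\item[(i)] The field $\tilde u$ is bounded on $[0,T]\times\R^2$, weakly continuous in $t$ with values in $L^2$, and continuous in $\Mix$.
\item[(ii)] The function $a=\tilde u\cdot\pa X^\perp$ is bounded in $C^{1/2}(S_{2\delta})$ and in $L^\infty_yL^2_\alpha(S_{2\delta})$, uniformly in $t$.
\item[(iii)] In $\Mix(t)$ one has $\tilde u\cdot\nu=V+O(t^{1/6})$.
\end{enumerate}
\end{proposition}

The proof is given in Section~\ref{sec:positive}.

\subsection{The phase}
We compute the error in mass conservation. By \eqref{eq:calculus}, \eqref{eq:profile} and $D_t\tth=-\frac yt\partial_y\tth$,
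\begin{align*}
\partial_t\tth+\tilde u\cdot\nabla\tth
&=\Bigl(-\frac yt+\frac{a-\partial_tz\cdot\pa X^\perp}{J}\Bigr)\partial_y\tth,
&
\nabla\cdot j&=\frac yt\,\partial_y\tth-\frac{\partial_yJ}{2J}F(\tth).
\end{align*}
The terms with $y/t$ cancel, and we obtain
\begin{equation}\label{eq:defect}
\partial_t\tth+\nabla\cdot\tilde m=\frac{r}{tJ},
\end{equation}
where $r=0$ outside $\Mix$ and
\begin{equation}\label{eq:r}
r=\Theta'(y/t)\,\bigl(a-\partial_tz\cdot\pa X^\perp\bigr)-\frac t2F(\tth)\,\partial_yJ
\qquad\text{in }\Mix .
\end{equation}
We define the phase of the subsolution by
\begin{equation}\label{eq:phase}
\bar\theta=\tth+\vartheta,\qquad
\vartheta(t,\alpha,y)=-\frac1{J(t,\alpha,y)}\int_0^t r(s,\alpha,y)\,\frac{ds}{s}.
\end{equation}
The integrand vanishes for $s\le t_*(y)$. Hence $\vartheta=0$ outside $\Mix$, and we extend it by zero to the plane.

\begin{lemma}\label{lem:phase}
The function $\vartheta$ is continuous on $(0,T]\times\R^2$ and satisfies
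\begin{gather}
\partial_t\bar\theta+\nabla\cdot(\tilde m+\vartheta\,\partial_tz)=0,\label{eq:mass}\\
|\vartheta|\le Ct^{1/6}(1-\tth^2),\qquad
\|\vartheta(t)\|_{L^2}+\|\vartheta(t)\|_{C^{1/12}}\le C .\label{eq:vartheta}
\end{gather}
\end{lemma}

\begin{proof}
In $\Mix(t)$ we have $\pa X^\perp=|\pa z^\circ|\nu+O(t)$, and $\partial_tz\cdot\nu=V+O(t)$ by \eqref{eq:central}. Moreover, $\partial_yJ=\pa N^\perp\cdot N$ is a fixed function in $H^2(\R)$. Proposition~\ref{prop:velocity} therefore gives
\[
|r(t)|\le Ct^{1/6},\qquad \|r(t)\|_{L^2}\le Ct^{1/2},
\]
where the second bound uses that $|y|\le Ct$ in $\Mix(t)$. Thus the integral in \eqref{eq:phase} converges and is bounded in $L^2$. Since $D_t(J\vartheta)=-r/t$, equation \eqref{eq:mass} follows from \eqref{eq:calculus} and \eqref{eq:defect}. In $\Mix$,
\[
|\vartheta|\le C\bigl(t^{1/6}-t_*^{1/6}\bigr)\le Ct^{1/6}\Bigl(1-\frac{t_*}{t}\Bigr)\le Ct^{1/6}(1-\tth^2),
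\]
where the last step is \eqref{eq:profile}.

For the H\"older bound, take two points $P=(\alpha,y)$ and $P'=(\alpha',y')$ at distance $d\le1$. We split $\int_0^t|r(s,P)-r(s,P')|\,\frac{ds}s$ into three parts.
\begin{itemize}
\item The times $s\le\sqrt d$ contribute at most $Cd^{1/12}$.
\item If $s>\sqrt d$ and both points are in the mixing zone, then $|r(s,P)-r(s,P')|\le C(d/s)^{1/2}$. This follows from \eqref{eq:r}, Proposition~\ref{prop:velocity}(ii) and the smoothness of $\Theta$ on $I$. These times contribute at most $Cd^{1/4}$.
\item If $s>\sqrt d$ and exactly one point is in the mixing zone, then $s$ lies between $t_*(y)$ and $t_*(y')$. This interval has length at most $2d$, so it contributes at most $Cd^{1/2}$.
\end{itemize}
Since $1/J$ is Lipschitz and $X$ is bi-Lipschitz, $\vartheta(t)$ is bounded in $C^{1/12}(\R^2)$. It is also continuous in $t$ at fixed $(\alpha,y)$, hence jointly continuous.
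\end{proof}

\subsection{The velocity and the momentum}
By \eqref{eq:utilde}, the error in Darcy's law is now
\begin{equation}\label{eq:D}
\curl\bigl(\tilde u+A(\tilde m+\vartheta\,\partial_tz)+\bar\theta e_2\bigr)=\curl R,
\qquad R:=\vartheta\,(A\partial_tz+e_2).
\end{equation}
The field $R$ is continuous, vanishes outside $\Mix$, and obeys the same bounds \eqref{eq:vartheta} as $\vartheta$. Put
\[
E(t,x)=-\frac1{2\pi}\int_{\R^2}\frac{h^\perp}{|h|^2}\cdot R(t,x-h)\,dh,
\qquad
\varepsilon=\varepsilon(t):=t^{1/6}|\log t| .
\]

\begin{lemma}\label{lem:potential}
The functions $E$ and $\nabla E$ are continuous on $(0,T]\times\R^2$, and
\[
\Delta E=-\curl R,\qquad |E|\le Ct\varepsilon,\qquad |\nabla E|\le C\varepsilon .
\]
\end{lemma}

\begin{proof}
Split the integral into dyadic annuli $\rho\le|h|<2\rho$. By \eqref{eq:vartheta}, \eqref{eq:thin} and the Cauchy--Schwarz inequality, each annulus contributes at most
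\[
C\min\bigl\{t^{1/6}\rho,\ t^{7/6},\ (t/\rho)^{1/2}\bigr\}.
\]
Use the first bound for $\rho<t^2$, the third for $\rho>t^{-2}$, and the second for the $O(|\log t|)$ remaining annuli. This gives $|E|\le Ct\varepsilon$.

The kernel $h^\perp/(2\pi|h|^2)$ is the perpendicular gradient of the Newtonian kernel, and $R(t)$ is H\"older continuous. The classical formula for the second derivatives of a Newtonian potential \cite[Lemma~4.2]{GT} applies to the part of $R$ near $x$, and the rest can be differentiated under the integral sign. We get $\Delta E=-\curl R$ and
\[
\nabla^\perp E(t,x)=-\tfrac12R(t,x)+\operatorname{pv}\!\int_{\R^2}K(h)R(t,x-h)\,dh ,
\]
where the matrix $K$ is smooth away from the origin, homogeneous of degree $-2$, and has mean zero on circles. By the $C^{1/12}$, $L^\infty$ and $L^2$ bounds on $R$, in this order, each annulus now contributes at most
\[
C\min\bigl\{\rho^{1/12},\ t^{1/6},\ \rho^{-1}\bigr\}.
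\]
The same summation gives $|\nabla E|\le C\varepsilon$. Both dyadic series converge uniformly in $(t,x)$ and have continuous terms, which proves continuity.
\end{proof}

To share $\nabla^\perp E$ between the velocity and the momentum, let
\[
\beta=\tfrac12(3\tth-\tth^3)\in[-1,1],\qquad w=\frac{E}{1+A\beta},
\]
and define
\begin{equation}\label{eq:fields}
\bar u=\tilde u+\nabla^\perp w,\qquad
\bar m=\tilde m+\vartheta\,\partial_tz+\nabla^\perp(\beta w).
\end{equation}
At $t=0$ we set $\vartheta=w=0$. The cubic is chosen so that both
\[
\beta-\tth=\tfrac12\tth\,(1-\tth^2)
\qquad\text{and}\qquad
\nabla\beta=\tfrac32(1-\tth^2)\nabla\tth
\]
contain the factor $1-\tth^2$. In particular $\nabla\beta$, and hence $\nabla w$, is continuous for $t>0$. Since $|\nabla\tth|\le C/t$, Lemma~\ref{lem:potential} gives
\begin{equation}\label{eq:w}
|w\nabla\beta|\le C\varepsilon\,(1-\tth^2),\qquad |\nabla w|\le C\varepsilon .
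\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We check that the triple $(\bar\theta,\bar u,\bar m)$ given by \eqref{eq:phase} and \eqref{eq:fields} is a strict subsolution.

\subsection{The linear system}
Perpendicular gradients are divergence-free. Hence $\nabla\cdot\bar u=0$, and \eqref{eq:mass} gives $\partial_t\bar\theta+\nabla\cdot\bar m=0$. Since $w+A\beta w=E$, equation \eqref{eq:D} and Lemma~\ref{lem:potential} give
\[
\curl(\bar u+A\bar m+\bar\theta e_2)=\curl R+\Delta E=0 .
\]

If $t_n\to t$ in $[0,T]$, then $\tth(t_n)\to\tth(t)$ and $j(t_n)\to j(t)$ boundedly and almost everywhere. By Proposition~\ref{prop:velocity}(i), the triple $(\tth,\tilde u,\tilde m)$ therefore belongs to $C([0,T];L^\infty_{w^*})$. The corrections are bounded, continuous for $t>0$, and tend to zero uniformly as $t\to0$. Thus $(\bar\theta,\bar u,\bar m)\in C([0,T];L^\infty_{w^*})$ and $\bar\theta(0)=\theta^\circ$. By the same proposition, this triple is continuous in $\Mix$.

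\subsection{The hull condition}
From the definitions,
\begin{equation}\label{eq:flux}
\bar m-\bar\theta\bar u
=-\tfrac12F(\tth)N+\vartheta\,(\partial_tz-\bar u)+(\beta-\tth)\nabla^\perp w+w\nabla^\perp\beta .
\end{equation}
Outside $\Mix$ we have $\bar\theta=\tth=\pm1$, and every term on the right vanishes.

Inside $\Mix$ we have $|\tth|<1$ and $F(\tth)\simeq1-\tth^2\simeq1-|\tth|$. For small $T$, \eqref{eq:vartheta} then gives $|\bar\theta|<1$ and
\[
F(\bar\theta)=F(\tth)\bigl(1+O(t^{1/6})\bigr),
\]
because $F$ is Lipschitz on $[-1,1]$. By \eqref{eq:vartheta} and \eqref{eq:w}, the last three terms in \eqref{eq:flux} are $O(\varepsilon)F(\tth)$. Since $N=2\bar c\gamma\nu$, we conclude that $\bar m-\bar\theta\bar u=-F(\bar\theta)q$ with
\[
q=\bar c\,\gamma\,\nu+O(\varepsilon).
\]
On the other hand, Proposition~\ref{prop:velocity}(iii), \eqref{eq:w} and \eqref{eq:sigma} give
\[
(A\bar u+e_2)\cdot\nu=\gamma+O(\varepsilon).
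\]
As $\bar u$ is bounded,
\[
q\cdot(A\bar u+e_2)-|q|^2=\bar c\,(1-\bar c)\,\gamma^2+O(\varepsilon).
\]
This is positive for small $T$, because $0<\bar c<1$, $\inf\gamma>0$ and $\varepsilon(t)\to0$. Hence \eqref{eq:hull} holds throughout $\Mix$.

\subsection{Conclusion}
Theorem~\ref{thm:hp} yields infinitely many weak solutions with initial phase $\theta^\circ$ that satisfy \eqref{eq:mixing} in $\Mix(t)$. Any open set not contained in $\Mix(t)$ contains a disc on which $\theta(t)$ is constant, so $\Mix(t)$ is the largest open set with this property. These are therefore mixing solutions, with mixing zone bounded by the curves \eqref{eq:zpm}. \qed

\section{Estimates for Darcy's law}\label{sec:darcy}

It remains to prove that $V\in H^3$ and to prove Proposition~\ref{prop:velocity}. Both follow from one energy estimate. The method is classical for layered media \cite{CKV86,LN03}, and we give the proof in full.

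\subsection{Tangential regularity}
Let $k\ge2$ be an integer, and let $X=\zeta+yN$ be as in Lemma~\ref{lem:chart}, with
\begin{equation}\label{eq:order}
\zeta-(\alpha,0)\in H^{k+1},\qquad N-\lambda e_2\in H^{k+1}
\end{equation}
for some constant $\lambda>0$. Then $DX$, $DX^{-1}$, $J$ and $1/J$ differ from constants by elements of $L^\infty_yH^k_\alpha$. Multiplication by them therefore preserves $H^n_\alpha$ for $0\le n\le k$, uniformly in $y$.

\begin{lemma}\label{lem:energy}
Let $\mu:\R^2\to[1-|A|,1+|A|]$ be measurable and let $f\in L^2(\R^2;\R^2)$. There is a unique $u\in L^2$ such that
\begin{equation}\label{eq:divcurl}
\nabla\cdot u=0,\qquad \curl(\mu u+f)=0,
\end{equation}
and $(1-|A|)\|u\|_{L^2}\le\|f\|_{L^2}$. Suppose in addition that, in the coordinates $X$, the coefficient $\mu$ depends only on $y$ and $f\in L^\infty_yH^k_\alpha(S_{3\delta})$. Then
\[
a:=u\cdot\pa X^\perp\qquad\text{and}\qquad b:=(\mu u+f)\cdot\pa X
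\]
belong to $C^{1/2}([-2\delta,2\delta];H^{k-1}_\alpha)$. Their norms are bounded in terms of $A$, $k$, $\lambda$, the two norms of $f$, the norms in \eqref{eq:order}, and the constants of Lemma~\ref{lem:chart}.
\end{lemma}

\begin{proof}
In $L^2$, the curl-free fields are the orthogonal complement of the divergence-free ones. Thus \eqref{eq:divcurl} asks for a divergence-free $u$ such that $\int(\mu u+f)\cdot v=0$ for every divergence-free $v\in L^2$. The first assertion is then the Lax--Milgram lemma.

Write $u=\nabla^\perp\psi$ and $\mu u+f=\nabla\pi$, with $\psi,\pi\in H^1_{\mathrm{loc}}$. Then $\nabla\cdot(\mu\nabla\psi-f^\perp)=0$. With $\nabla'=(\pa,\partial_y)$, this equation reads
\[
\nabla'\cdot(M\nabla'\psi+f_0)=0\quad\text{in }S_{3\delta},
\qquad
M=\mu J\,DX^{-1}DX^{-T},\qquad f_0=-J\,DX^{-1}f^\perp .
\]
The matrix $M$ is bounded and uniformly positive definite, and $f_0\in L^\infty_yH^k_\alpha$. Since $\mu$ does not depend on $\alpha$, we have $\pa M\in L^\infty_yH^{k-1}_\alpha$.

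Fix $3\delta=\delta_0>\delta_1>\dots>\delta_k=2\delta$. We claim that $\nabla'\psi\in L^2_yH^n_\alpha(S_{\delta_n})$ for $0\le n\le k$. The case $n=0$ is known. Assume the claim for $n-1$. Then $\pa^n\psi\in L^2(S_{\delta_{n-1}})$, and differentiating the equation $n$ times gives, formally,
\[
\nabla'\cdot(M\nabla'\pa^n\psi+f_n)=0,\qquad
f_n=\pa^nf_0+\sum_{i=1}^n\binom ni\,\pa^iM\;\pa^{n-i}\nabla'\psi .
\]
Here $f_n\in L^2(S_{\delta_{n-1}})$. Indeed, $\pa^iM$ is bounded for $i<k$. For $i=n=k$ we use $\pa^kM\in L^\infty_yL^2_\alpha$ and $\nabla'\psi\in L^2_yH^1_\alpha\subset L^2_yL^\infty_\alpha$. Let $\chi(y)$ be a cutoff supported in $(-\delta_{n-1},\delta_{n-1})$ and equal to one on $[-\delta_n,\delta_n]$. Testing with $\chi^2\pa^n\psi$ and using Young's inequality, we get
\[
\|\chi\nabla'\pa^n\psi\|_{L^2}\le C\bigl(\|\pa^n\psi\|_{L^2(S_{\delta_{n-1}})}+\|f_n\|_{L^2(S_{\delta_{n-1}})}\bigr).
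\]
To make this rigorous, replace the last derivative by a difference quotient in $\alpha$. The difference quotients of $\pa^{n-1}\psi$ lie in $H^1(S_{\delta_{n-1}})$, so the test function is admissible, and the same bounds hold uniformly in the increment. This proves the claim.

It follows that $\nabla'\psi$, and with it $\nabla'\pi=DX^T(\mu u+f)$, belongs to $L^2_yH^k_\alpha(S_{2\delta})$. Now $a=\pa\psi$ and $b=\pa\pi$, so that $\partial_ya=\pa(\partial_y\psi)$ and $\partial_yb=\pa(\partial_y\pi)$. Hence $a$ and $b$ belong to $H^1_yH^{k-1}_\alpha\subset C^{1/2}_yH^{k-1}_\alpha$.
\end{proof}

Since $H^1(\R)\subset C^{1/2}(\R)$, the functions $a$ and $b$ belong to $C^{1/2}(S_{2\delta})$. They determine the velocity through
\begin{equation}\label{eq:recover}
|\pa X|^2\,u=a\,\pa X^\perp+\frac{b-f\cdot\pa X}{\mu}\,\pa X .
\end{equation}
In particular, $u\in L^\infty_yH^{k-1}_\alpha(S_{2\delta})\subset L^\infty(S_{2\delta})$.

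The gravity term $\theta e_2$ is not square integrable, so we first subtract a hydrostatic part. Let $\eta\in C_c^\infty(-3\delta,3\delta)$ be equal to one on $[-2\delta,2\delta]$, and put
\[
g=\nabla\bigl(\eta(y)(x_2-\lambda y)\bigr),
\]
extended by zero. Since $x_2-\lambda y=\zeta_2+y(N_2-\lambda)$, we have $g\in L^\infty_yH^k_\alpha$, and so $g\in L^2(\R^2)$. Suppose that $\theta$ is bounded, depends only on $y$ in $X(S_{3\delta})$, and is locally constant outside $X(\overline{S_\delta})$. Then
\begin{equation}\label{eq:gravity}
\curl(\theta e_2)=\curl(\theta g).
\end{equation}
Indeed, in $X(S_{2\delta})$ the difference $\theta(e_2-g)$ equals $\lambda\theta(y)\nabla y$, which is a gradient. Outside $X(\overline{S_\delta})$ it is locally a constant multiple of a gradient.

\subsection{The initial velocity}\label{sec:initial}
Take $\zeta=z^\circ$, and let $N$ be a mollification of $\nu$ with $N\cdot\nu\ge\frac12$. Then \eqref{eq:order} holds with $k=4$ and $\lambda=1$. By \eqref{eq:gravity}, problem \eqref{eq:u0} is \eqref{eq:divcurl} with $\mu=1+A\theta^\circ$ and $f=\theta^\circ g$. Lemma~\ref{lem:energy} shows that $u^\circ$ exists and is unique. By \eqref{eq:recover}, it has one-sided traces in $H^3$ on $z^\circ$, and their common normal component is
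\[
V=\frac{a(\cdot,0)}{|\pa z^\circ|}\in H^3 .
\]

\begin{remark}
The field $u^\circ$ is the initial velocity of contour dynamics. Indeed, it is curl-free off the curve, so $\curl u^\circ=\varpi\delta_{z^\circ}$, where $\varpi\in H^3$ is the right trace of $u^\circ\cdot\pa z^\circ$ minus the left one. By the Cauchy--Schwarz inequality, the Biot--Savart field of $\varpi$ is $O(\operatorname{dist}(x,z^\circ)^{-1/2})$. Its difference with $u^\circ$ is harmonic in the plane and has means over large discs that tend to zero, so the two fields coincide. Thus $U$ is the Birkhoff--Rott integral of $\varpi$. The continuity of $b$ at $y=0$ reads $\varpi=2(AU+e_2)\cdot\pa z^\circ$, which is the equation that defines the initial vorticity in \cite{CCG11,LM26}. Hence \eqref{eq:sigma} is the Saffman--Taylor function of \cite{LM26}.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:velocity}}\label{sec:positive}
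The coordinates \eqref{eq:X} satisfy \eqref{eq:order} with $k=2$ and $\lambda=2\bar c$, uniformly in $t$. The field $F(\tth)\nabla y$ is a gradient. Together with \eqref{eq:gravity}, this shows that \eqref{eq:utilde} is \eqref{eq:divcurl} with
\[
\mu=1+A\tth,\qquad
f=\tth g-\tfrac A2F(\tth)\bigl(N-\lambda^2\nabla y\bigr).
\]
Both $N$ and $\lambda^2\nabla y$ have the constant part $\lambda e_2$, and $\tth$ does not depend on $\alpha$. Hence $f$ is bounded in $L^\infty_yH^2_\alpha$ and in $L^2$, uniformly for $t\in[0,T]$. Lemma~\ref{lem:energy} gives existence, uniqueness, a uniform $L^2$ bound, and (ii). By uniqueness, $\tilde u(0)=u^\circ$.

\medskip
\emph{Proof of (i).} In $X(S_{2\delta})$ the velocity is bounded by \eqref{eq:recover}. Any other point is the centre of a disc of fixed radius on which $\tth$ is constant and $j=0$. There $\tilde u$ is harmonic, and the mean value property bounds it at the centre by its $L^2$ norm.

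If $t_n\to t$, then $\tth(t_n)$ and $j(t_n)$ converge boundedly and almost everywhere. So every weak limit point of $\tilde u(t_n)$ solves \eqref{eq:utilde} at time $t$, and uniqueness gives weak continuity. For $t$ bounded away from zero, $\mu$ and $f$ are uniformly Lipschitz, so \eqref{eq:recover} bounds $\tilde u(t)$ in $C^{1/2}(S_{2\delta})$. The Arzel\`a--Ascoli theorem then turns weak continuity in time into continuity in $\Mix$.

\medskip
\emph{Proof of (iii).} The difference $\tilde u(t)-u^\circ$ solves \eqref{eq:divcurl} with coefficient $\mu(t)$ and with $f$ replaced by
\[
\bigl(\tth(t)-\theta^\circ\bigr)\bigl(Au^\circ+g(0)\bigr)
-\tfrac A2F(\tth(t))\bigl(N-\lambda^2\nabla y\bigr)
+\tth(t)\bigl(g(t)-g(0)\bigr).
\]
The first two terms are supported within distance $Ct$ of $z^\circ$. They are bounded in $L^\infty_yL^2_\alpha$, in the coordinates at times $0$ and $t$ respectively. Hence they are $O(t^{1/2})$ in $L^2$. The third term is $O(t)$ in $L^2$, because $\partial_tg=D_tg-\partial_tz\cdot\nabla g$ is bounded in $L^2$ by \eqref{eq:central} and \eqref{eq:order}. Therefore
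\begin{equation}\label{eq:L2}
\|\tilde u(t)-u^\circ\|_{L^2}\le Ct^{1/2}.
\end{equation}

Fix $\alpha_0$, and let $B$ be the disc of radius $\rho=t^{1/3}$ centred at $z^\circ(\alpha_0)$. Let $s\in\{0,t\}$. For small $T$, the coordinates at time $s$ of the points of $B$ lie in $S_{2\delta}$ and satisfy $|\alpha-\alpha_0|+|y|\le C\rho$. Hence $\pa X^\perp=|\pa z^\circ(\alpha_0)|\,\nu(\alpha_0)+O(\rho)$ in $B$. By (i) and (ii),
\begin{equation}\label{eq:osc}
\tilde u(s,x)\cdot\nu(\alpha_0)=V_s+O(\rho^{1/2})\quad\text{for }x\in B,
\qquad\text{where}\quad V_s:=\frac{a(s,\alpha_0,0)}{|\pa z^\circ(\alpha_0)|}.
\end{equation}
Note that $V_0=V(\alpha_0)$. Subtract the two instances of \eqref{eq:osc} and average over $B$. By \eqref{eq:L2} and the Cauchy--Schwarz inequality,
\[
|V_t-V(\alpha_0)|\le C\bigl(\rho^{1/2}+t^{1/2}\rho^{-1}\bigr)\le Ct^{1/6}.
\]
For small $T$, the points $X(t,\alpha_0,y)$ of $\Mix(t)$ lie in $B$, since they are within distance $Ct$ of its centre. Thus \eqref{eq:osc} with $s=t$ gives (iii). \qed

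\end{document}
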